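\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Exa}[equation]{Example}

\newcommand{\bw}{{\boldsymbol{w}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Mut}{Mut}

\begin{document}

\title[Complexity of $C$-matrices and reddening sequences]{Complexity of $C$-matrices and Reddening Sequences for Mutation-Infinite Quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $C$-matrices of an acyclic quiver are characterized in terms of roots and reflections, and several works have sought such a description for other quivers. We show that it is coNP-hard to decide whether an integer matrix is a $C$-matrix of a given quiver. It is also coNP-hard to decide whether a vector is a $g$-vector, and whether a quiver has a reddening sequence. The proofs use quivers glued from Kronecker quivers, for which these questions become arithmetic. A four-vertex quiver of the same kind disproves the asymptotic sign coherence conjecture of Gekhtman and Nakanishi.
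\end{abstract}

\maketitle

\section{Introduction}

S. Fomin and A. Zelevinsky built cluster algebras on the operation of mutation \cite{FZ1}, and later attached to each seed a $C$-matrix and a $G$-matrix, made of $c$-vectors and $g$-vectors \cite{FZ4}. These matrices are defined by a recursion, so one would like to recognize them without running it. For an acyclic quiver this was achieved by D. Speyer and H. Thomas \cite{ST}, whose criterion asks for real roots, some sign conditions, and a factorization of a Coxeter element into reflections. In the same case the $c$-vectors are described by non-self-crossing curves \cite{LL,FT,Ng}.

K.-H. Lee, K. Lee and M. Mills proposed to use reflections and curves for arbitrary quivers \cite{LLM}. T. Ervin, B. Jackson, K. Lee and S. D. Nguyen \cite{EJLN} did so for fork-preserving mutation sequences, which occur in every connected mutation-infinite class. Along such a sequence the $c$-vectors solve a quadratic equation, and the corresponding reflections multiply to a Coxeter element. This leaves the question of whether conditions of this sort can single out the $C$-matrices of every quiver.

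One case of the question has received special attention. A mutation sequence is \emph{reddening} if all entries of its $C$-matrix are non-positive. Such a sequence computes the Donaldson--Thomas transformation \cite{Ke}, and for matrices of full rank it implies the Fock--Goncharov duality conjecture \cite{GHKK}. Reddening sequences have been constructed for many families (for instance, see \cite{BM,EN,Ke}). On the algorithmic side, D. Soukup \cite{So} proved NP-hardness for two questions about the weights that occur in a mutation class, and mutation-acyclicity was recently shown to be decidable in rank four \cite{AHJL}. To our knowledge, no lower bound was known for recognizing $C$-matrices or for deciding whether a reddening sequence exists.

In short form, our main theorem is the following. Integers in the input are written in binary.

\begin{Thm}\label{thm-main}
Each of the following problems is coNP-hard.
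\begin{enumerate}
\item Given a quiver $Q$, decide whether $Q$ has a reddening sequence.
\item Given a quiver $Q$ and an integer matrix $C$, decide whether $C$ is a $C$-matrix of $Q$.
\item Given a quiver $Q$ and an integer vector $g$, decide whether $g$ is a $g$-vector of $Q$.
\end{enumerate}
\end{Thm}

Hence, unless $\mathrm{NP}=\mathrm{coNP}$, the $C$-matrices of general quivers cannot be characterized by certificates of polynomial size that are checked in polynomial time. A criterion that chooses signs and an ordering of the vertices, and then tests quadratic equations and an identity between products of reflection matrices, would be of this kind.

The precise statements involve the following obstruction. We write $\Mut(Q)$ for the mutation class of $Q$, and call the number of arrows between two vertices a \emph{weight}.

\begin{Def}\label{def-heavy}
A \emph{heavy triangle} is an oriented $3$-cycle whose weights satisfy $a^2+b^2+c^2\le abc$.
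\end{Def}

A heavy triangle has no reddening sequence (Lemma~\ref{lem-heavy}). By the next theorem, neither does $Q$ if some quiver in $\Mut(Q)$ has a heavy triangle as a full subquiver.

\begin{Thm}[{\cite[Theorem 17 and Corollary 19]{Mu}}]\label{thm-muller}
If $Q$ has a reddening sequence, then so do its full subquivers and all quivers in $\Mut(Q)$.
\end{Thm}

The first two parts of Theorem~\ref{thm-main} follow from the two theorems below. A \emph{formula} will mean a Boolean formula in conjunctive normal form with at most three literals in each clause.

\begin{Thm}\label{thm-reddening}
From a formula $\Phi$ one can compute, in polynomial time, a quiver $Q$ such that
\begin{itemize}
\item if $\Phi$ is unsatisfiable, then $Q$ has a reddening sequence;
\item if $\Phi$ is satisfiable, then some quiver in $\Mut(Q)$ has a heavy triangle as a full subquiver.
\end{itemize}
\end{Thm}

\begin{Thm}\label{thm-C}
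From a formula $\Phi$ one can compute, in polynomial time, a quiver $Q$ with polynomially many arrows and a matrix $C$ such that every row of $C$ is a $c$-vector of $Q$, and $C$ is a $C$-matrix of $Q$ if and only if $\Phi$ is unsatisfiable.
\end{Thm}

The third part is Corollary~\ref{cor-g}. We do not determine whether the three problems are decidable, and we do not obtain a lower bound for recognizing a single $c$-vector. Theorem~\ref{thm-reddening}, unlike Theorem~\ref{thm-C}, uses exponentially large weights.

Our construction also settles a question about signs. M. Gekhtman and T. Nakanishi \cite{GN} considered infinite mutation sequences that are \emph{monotone}, meaning that each step increases the distance from the initial seed, and \emph{balanced}, meaning that each vertex is used with positive frequency. Their \emph{asymptotic sign coherence conjecture} states that, for an irreducible exchange matrix and such a sequence, the signs of the arrows at a non-isolated frozen vertex eventually do not depend on how that vertex was attached. A. Burcroff and S. Neville \cite{BN} proved eventual sign coherence for almost all sequences, and proved the conjecture for several families of quivers. It fails in general, even when no weight in the mutation class is less than two.

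\begin{Thm}\label{thm-GN}
There is a quiver $S$ with four vertices such that all weights of all quivers in $\Mut(S)$ are at least $2$, the sequence $[1,2,3,4,1,2,3,4,\dots]$ is monotone and balanced, and the following holds. One can attach two frozen vertices to $S$ so that, at every step of this sequence, the vertex about to be mutated has arrows to one of them and arrows from the other.
\end{Thm}

All of these quivers are assembled from Kronecker quivers. We assign a time to each root of each Kronecker quiver, and choose the arrows between two of them so that their roots can be crossed in chronological order. Ordering mutations by the phase of a central charge is a familiar idea \cite{KS,ACC}. Here different pairs use slightly different times, so that around a ring the orders may conflict. The next theorem shows that such a conflict is the only obstruction. It is the main step toward Theorem~\ref{thm-reddening}.

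\begin{Thm}\label{thm-ring}
Let $Q$ be a ring quiver with finite limits (see Definition~\ref{def-ring}). If $Q$ has no deadlock, then $Q$ has a reddening sequence. Otherwise some quiver in $\Mut(Q)$ has a heavy triangle as a full subquiver.
\end{Thm}

\section{Preliminaries}

\subsection{$C$-matrices}
Let $Q$ be a quiver on $\{1,\dots,n\}$ without loops or $2$-cycles. Let $B=[b_{ij}]$, where $b_{ij}$ is the number of arrows $i\to j$ minus the number of arrows $j\to i$. Vectors are rows, $e_1,\dots,e_n$ are the unit vectors, and $[x]_+=\max(x,0)$. We put
\[\omega(u,v)=uBv^T.\]

\begin{Def}
The mutation at $k$ of a matrix $[m_{ij}]$ with $n$ rows and at least $n$ columns has entries $-m_{ij}$ if $k\in\{i,j\}$, and $m_{ij}+\sgn(m_{ik})[m_{ik}m_{kj}]_+$ otherwise. Columns beyond the $n$th are \emph{frozen}. Mutating $[\,B\ \ I\,]$ along a sequence $\bw$ gives $[\,B^\bw\ \ C^\bw\,]$. We call $C^\bw$ a \emph{$C$-matrix} of $Q$ and its rows $c_i^\bw$ the \emph{$c$-vectors}, and we write $Q^\bw$ for the quiver of $B^\bw$.\footnote{As in \cite{EJLN}, our matrices are the transposes of those attached to $B^T$ in \cite{FZ4,NZ}.}
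\end{Def}

Every $c$-vector is nonzero, and its entries are all non-negative or all non-positive \cite{DWZ}. We call its vertex \emph{green} or \emph{red} accordingly. Moreover $b^\bw_{ij}=\omega(c_i^\bw,c_j^\bw)$ by \cite[Remark 2.1]{NZ}. For a vector $\rho\ge0$, define mutually inverse maps
\[T_\rho(c)=c+[\omega(c,\rho)]_+\,\rho,\qquad T_\rho^{-1}(c)=c-[\omega(c,\rho)]_+\,\rho .\]
The mutation rule now reads as follows. \emph{Mutation at a vertex with $c$-vector $\pm\rho$ negates that $c$-vector and applies $T_\rho^{\pm1}$ to all the others.}

\subsection{$G$-cones and reddening sequences}
The \emph{$g$-vectors} $g_1^\bw,\dots,g_n^\bw$ form the basis dual to $c_1^\bw,\dots,c_n^\bw$ for the dot product \cite[Theorem 1.2]{NZ}. Their non-negative span is a \emph{$G$-cone} of $Q$. We use three known facts. The first two are in \cite[Proposition 4.2]{NZ}, and the third is the enough $g$-pairs property \cite[Theorem 4.8]{CL}.

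\begin{Thm}\label{thm-cones}
Let $\theta$ be an integer vector in a $G$-cone of $Q$.
\begin{enumerate}
\item The cone is contained in a closed orthant.
\item If $\theta_k<0$, then the vector with entries $\theta'_k=-\theta_k$ and $\theta'_i=\theta_i+[b_{ik}]_+\theta_k$ for $i\ne k$ lies in a $G$-cone of the quiver $Q^{[k]}$.
\item The restriction of $\theta$ to the vertices of a full subquiver lies in a $G$-cone of that subquiver.
\end{enumerate}
\end{Thm}

\begin{Lem}\label{lem-negative}
A sequence $\bw$ is reddening if and only if its $G$-cone contains a vector with all entries negative. In that case $-C^\bw$ is a permutation matrix.
\end{Lem}

\begin{proof}
If the cone contains such a vector, then all $g_i^\bw\le0$ by Theorem~\ref{thm-cones}(1). Since $g_i^\bw\cdot c_i^\bw=1$, every vertex is red. Conversely, if every vertex is red, then the cone contains the negative orthant, and so equals it. The $g$-vectors are then the vectors $-e_i$, and so are the $c$-vectors.
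\end{proof}

\subsection{Forks and heavy triangles}

\begin{Def}[\cite{Wa}]
A \emph{fork} with \emph{point of return} $r$ is a non-acyclic quiver with all weights at least $2$, such that the in-neighbors of $r$ and the out-neighbors of $r$ each span an acyclic subquiver, and $b_{ji}>\max(b_{ir},b_{rj})$ whenever $i\to r\to j$.
\end{Def}

\begin{Lem}[{\cite[Lemma 2.5]{Wa}}]\label{lem-fork}
Mutating a fork at a vertex $k$ other than its point of return gives a fork with point of return $k$.
\end{Lem}

The next lemma is well known (compare \cite{BBH}). We include the short proof.

\begin{Lem}\label{lem-heavy}
A heavy triangle has no reddening sequence.
\end{Lem}

\begin{proof}
Let $d_i$ be the weight of the side opposite to $i$, so that $\kappa=d_1^2+d_2^2+d_3^2-d_1d_2d_3\le0$. Let $\{i,j,k\}=\{1,2,3\}$ and $d_k'=d_id_j-d_k$. Then $d_kd'_k=d_i^2+d_j^2-\kappa>0$. So mutation at $k$ gives an oriented cycle with weights $d_i,d_j,d_k'$ and the same $\kappa$, and all quivers in the class are heavy triangles.

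Mutation at $k$ changes exactly one other $c$-vector, say $c_i$, and replaces it by $c_i+d_jc_k$. Since
\[d_i(c_i+d_jc_k)+d_jc_j-d_k'c_k=d_ic_i+d_jc_j+d_kc_k,\]
the vector $\sum_i d_ic_i$ is invariant. Its entries are positive at the start, so the vertices are never all red.
\end{proof}

\begin{Lem}\label{lem-cycle}
Suppose that a full subquiver of $Q$ is an oriented cycle of length $3\ell$ with all weights in $[3D,3D^2]$, where $D\geq1$. Then some quiver in $\Mut(Q)$ has a heavy triangle as a full subquiver.
\end{Lem}

\begin{proof}
If we mutate an oriented cycle of length at least four at a vertex and delete that vertex, we get a shorter oriented cycle in which two adjacent weights have been replaced by their product. In this way we reach an oriented triangle with weights $a\le b\le c$, each a product of $\ell$ original weights. Then $ab\ge(3D)^{2\ell}\ge3(3D^2)^\ell\ge3c$, and hence $abc\ge3c^2\ge a^2+b^2+c^2$.
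\end{proof}

\section{Kronecker blocks and clocks}

In this section we prove Proposition~\ref{prop-move}, which lets us mutate one Kronecker subquiver without disturbing the remaining $c$-vectors.

\begin{Def}
A \emph{block} is a pair of vertices whose unit vectors $e,f$ satisfy $\omega(f,e)=2$. Put
\[\delta=e+f,\qquad P_j=e+j\delta,\qquad I_j=f+j\delta\qquad(j\in\Z),\]
so that $I_j=-P_{-1-j}$. The \emph{roots} of the block are the following non-negative vectors, in this order:
\[P_0<P_1<P_2<\dots<\delta<\dots<I_2<I_1<I_0 .\]
A \emph{position} is an initial segment $A$ of this ordered set that is finite or has finite complement. Its elements are said to be \emph{crossed}. The \emph{basis} of $A$ is
\[\{P_p,\,-P_{p-1}\}\ \text{ if }A=\{P_0,\dots,P_{p-1}\},\qquad
\{I_{q-1},\,-I_q\}\ \text{ if the complement is }\{I_{q-1},\dots,I_0\},\]
where $p,q\ge0$. The block \emph{is at position} $A$ if the $c$-vectors of its two vertices form this basis.
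\end{Def}

The empty position has basis $\{e,f\}$, and the full position has basis $\{-e,-f\}$. Any other basis consists of the first uncrossed root and the negative of the last crossed root. We have
\[\omega(P_i,P_j)=2(i-j),\qquad\omega(I_i,I_j)=2(j-i).\]
It follows that $T_{P_p}(-P_{p-1})=P_{p+1}$ and $T_{I_{q-1}}(-I_q)=I_{q-2}$. So mutation at the first uncrossed root adds that root to the position. No finite number of these steps passes $\delta$, and the next lemma supplies a detour. It is a piecewise linear form of the wall-crossing identity for the Kronecker quiver \cite{KS}.

\begin{Lem}\label{lem-jump}
Suppose that a block is at position $A$, and let $A'\supset A$ be another position. Assume that $\omega(c,\rho)\le0$ for every $\rho\in A'\setminus A$ and every $c$-vector $c$ at a vertex outside the block. Then a sequence of mutations inside the block moves it to $A'$ and leaves all other $c$-vectors unchanged.
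\end{Lem}

\begin{proof}
If $A'\setminus A$ is finite, cross its roots one at a time. Each map $T_\rho$ involved fixes $c$.

Otherwise $A=\{P_0,\dots,P_{p-1}\}$ and $A'$ has complement $\{I_{q-1},\dots,I_0\}$. Go backward from $A$ to the empty position. Mutate at $f$ and then at $e$, which gives the full position. Then go backward to $A'$. We must show that
\begin{equation}\label{eq-jump}
T_eT_f\,(T_{P_{p-1}}\cdots T_{P_0})^{-1}(c)=T_{I_0}\cdots T_{I_{q-1}}(c).
\end{equation}
If $\omega(c,e)\le0$ and $\omega(c,f)\le0$, then every map in \eqref{eq-jump} fixes $c$.

Assume that $\alpha=\omega(c,f)>0$, and put $\gamma=-\omega(c,\delta)$. Then $\omega(c,I_i)=\alpha-i\gamma$, which is non-positive for $i\ge q$. So $\gamma>0$, and the largest $j$ with $\alpha-j\gamma>0$ satisfies $0\le j<q$. We also have $\omega(c,P_i)=-\alpha-(i+1)\gamma<0$ for $i\ge0$, and $\omega(c+\alpha f,e)=\alpha-\gamma$. Thus the left side of \eqref{eq-jump} is
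\[c'=c+\alpha f+[\alpha-\gamma]_+e .\]
On the right side, the maps $T_{I_i}$ with $i>j$ fix $c$. If $j=0$, then $\alpha\le\gamma$ and the right side is $c+\alpha f=c'$. If $j\ge1$, put $\nu=\alpha-j\gamma\in(0,\gamma]$. Then $T_{I_j}(c)=c+\nu I_j$, whose pairing with $I_{j-1}$ is $(\nu+\gamma)-2\nu\ge0$. Hence
\[T_{I_{j-1}}T_{I_j}(c)=c+\nu I_j+(\gamma-\nu)I_{j-1}=c+\gamma f+(\alpha-\gamma)\delta=c'.\]
For $i\le j-2$ we find $\omega(c',I_i)=(i+2)\gamma-\alpha<0$, so the remaining maps fix $c'$.

Finally, assume that $\omega(c,e)>0$. Replace $\omega$ by $-\omega$ and $c$ by $-c$, and exchange $e$ with $f$ and $p$ with $q$. This exchanges $P_i$ with $I_i$, preserves the numbers $\omega(c,\rho)$, and replaces $T_\rho$ by $x\mapsto-T_\rho^{-1}(-x)$. The case just treated then gives
\[T_f^{-1}T_e^{-1}\,T_{I_0}\cdots T_{I_{q-1}}(c)=(T_{P_{p-1}}\cdots T_{P_0})^{-1}(c),\]
which is equivalent to \eqref{eq-jump}.
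\end{proof}

We now choose the arrows between blocks. Cut the circle $\R\cup\{\infty\}$ at $\tau=-1/16$, and call its other points \emph{times}. They are ordered from early to late by running from $\tau$ up to $\infty$, and then from $-\infty$ up to $\tau$. A vector $(u,v)\in\Z^2$ with $16u+v>0$ is said to \emph{have time} $u/v$. For two such vectors, the integer
\[(u,v)\wedge(u',v')=u'v-uv'\]
is positive exactly when the first has the earlier time.

\begin{Def}\label{def-clock}
A \emph{clock} is a matrix $M=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$ with integer entries and positive determinant, regarded as the map $M(y)=(ay+b)/(cy+d)$, such that $\tau\notin M(\Z\cup\{\infty\})$. Its \emph{ticks} are the times $M(y)$ with $y\in\Z$, and its \emph{limit} is $M(\infty)$.
\end{Def}

After translating $y$ by an integer and possibly negating $M$, we may assume that $-1<M^{-1}(\tau)<0$ and $16b+d>0$. This changes neither the ticks, the limit, nor the determinant. Given a block, we then define a linear map $z$ from $\Z e+\Z f$ to $\Z^2$ by
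\[z(e)=(b,d),\qquad z(\delta)=(a,c).\]
The affine function $16(ay+b)+(cy+d)$ is positive for $y\ge0$ and negative for $y\le-1$. Therefore $z(P_j)$, $z(\delta)$ and $z(I_j)$, for $j\geq 0$, have times $M(j)$, $M(\infty)$ and $M(-1-j)$. Since $M$ preserves orientation, this matches the roots with the ticks and the limit in an order-preserving way.

\begin{Def}
Two disjoint blocks are \emph{coupled with strength $N\ge1$} by clocks $M$ and $M'$ if
\[\omega(\rho,\rho')=N\,z(\rho)\wedge z'(\rho')\]
for all roots $\rho$ of the first and $\rho'$ of the second. By bilinearity, this just prescribes the four entries of $B$ between the two blocks. A block may use different clocks in different couplings.
\end{Def}

\begin{Prop}\label{prop-move}
Suppose that the vertices of $Q$ are partitioned into blocks, any two of which are either coupled or joined by no arrows, and that every block is at some position. Let $K$ be a block at position $A$, and let $A'\supset A$ be a position. Assume that, for each block $K'$ coupled with $K$, every root in $A'\setminus A$ is later than all crossed roots of $K'$ and earlier than all its uncrossed roots, where times are read from the clocks of that coupling. Then mutations in $K$ move it to $A'$ and keep all other blocks at their positions.
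\end{Prop}

\begin{proof}
Each vector $c$ in the basis of $K'$ is an uncrossed root or the negative of a crossed root. This includes the empty and the full position. In both cases the assumption gives $\omega(c,\rho)<0$ for $\rho\in A'\setminus A$. For blocks not coupled with $K$ the pairing is zero. Now apply Lemma~\ref{lem-jump}.
\end{proof}

\section{Rings of blocks}

In this section we prove Theorem~\ref{thm-ring}.

\begin{Def}\label{def-ring}
Let $m$ be a positive multiple of $3$. Let $M_1,\dots,M_m$ be clocks with no tick in $\frac12\Z\cup\{\infty\}$. Assume either that all their limits are $\infty$, or that all lie in $\Z+\frac34$. In the second case we speak of \emph{finite limits}. Put
\[D=4\max_i\det M_i,\qquad N=3D.\]
The \emph{ring quiver} of these clocks consists of $2m$ blocks $X_i$ and $Y_i$, indexed by $i\in\Z/m\Z$, with the following couplings of strength $N$ and no other arrows between blocks:
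\begin{itemize}
\item $X_{i-1}$ and $Y_i$ are coupled by the clocks $\left[\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right]$ and $M_i$;
\item $Y_i$ and $X_i$ are coupled by the clocks $M_i$ and $\left[\begin{smallmatrix}2&1\\0&2\end{smallmatrix}\right]$.
\end{itemize}
An integer $x$ is a \emph{deadlock} if every $M_i$ has a tick in the interval $(x,x+\frac12)$.
\end{Def}

Both clocks of $X_i$ are normalized as above. So the roots of $X_i$ are indexed by $x\in\Z\cup\{\infty\}$, and root $x$ has time $x$ as seen from $Y_{i+1}$ and time $x+\frac12$ as seen from $Y_i$.

For $x\in\Z$, let $\Sigma_x$ be the configuration in which each $X_i$ has crossed exactly the roots before root $x$, and each $Y_i$ has crossed exactly the roots earlier than time $x$. These sets are positions, because $x$ is not the limit of a clock.

\begin{Lem}\label{lem-round}
The configuration $\Sigma_0$ can be reached from the initial seed. If $x$ is not a deadlock, then from $\Sigma_x$ one can reach $\Sigma_{x+1}$ when $x\neq-1$, and a seed with all vertices red when $x=-1$.
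\end{Lem}

\begin{proof}
All moves below are applications of Proposition~\ref{prop-move}. To reach $\Sigma_0$, move each $Y_i$ across its roots in $(\tau,0)$. These are earlier than all roots of its neighbors.

Now start from $\Sigma_x$, and choose $j$ such that $M_j$ has no tick in $(x,x+\frac12)$. For $i=j,j+1,\dots,j+m-1$ in turn, do the following.
\begin{itemize}
\item Move $X_i$ across root $x$. This is allowed because $Y_i$ has crossed exactly the roots earlier than $x+\frac12$, while $Y_{i+1}$ has crossed exactly those earlier than $x$. For $i=j$ the claim about $Y_i$ holds by the choice of $j$.
\item Move $Y_{i+1}$ across its roots in $(x,x+\frac12)$. These are later than root $x$ of $X_i$, which is the last root crossed by $X_i$, and earlier than its uncrossed roots. They are also earlier than root $x$ of $X_{i+1}$, which is the first root not crossed by $X_{i+1}$, and later than its crossed roots. For $i+1=j+m$ there is nothing to cross.
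\end{itemize}
At this point every $X_i$ has crossed root $x$. Move each $Y_i$ across its roots in $(x+\frac12,x+1)$, or in $(-\frac12,\tau)$ if $x=-1$. These roots lie between the crossed and the uncrossed roots of both neighbors. The result is $\Sigma_{x+1}$, except that for $x=-1$ every block is at its full position.
\end{proof}

\begin{Lem}\label{lem-deadlock}
Suppose that $\bw$ leads to $\Sigma_x$ and that $x$ is a deadlock. Then the vertices carrying the first uncrossed roots of the $2m$ blocks span an oriented cycle in $Q^\bw$, with all weights in $[3D,3D^2]$.
\end{Lem}

\begin{proof}
Let $\xi_i$ be root $x$ of $X_i$, and let $\eta_i$ be the first uncrossed root of $Y_i$. Write $z(\eta_i)=(u,v)$. Its time $t=u/v$ lies in $(x,x+\frac12)$. The two clocks of $X_i$ send $\xi_i$ to $\pm(x,1)$ and $\pm(2x+1,2)$. Hence
\[\omega(\xi_{i-1},\eta_i)=N|v|\,(t-x),\qquad\omega(\eta_i,\xi_i)=2N|v|\,(x+\tfrac12-t).\]
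Both numbers are positive multiples of $N$ and are at most $N|v|$. All other pairs among these roots lie in blocks that are not joined by arrows. It remains to check that $|v|\le D$.

Write $M_i=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$ and $t=M_i(y)$, so that $|v|=|cy+d|$. If $c=0$, then $|v|=|d|\le\det M_i$. Otherwise the limit $a/c$ lies in $\Z+\frac34$, and so
\[\frac14\le\Bigl|t-\frac ac\Bigr|=\frac{\det M_i}{|c|\,|v|}.\]
In both cases $|v|\le4\det M_i\le D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ring}]
The ticks of each $M_i$ are finite and converge to a finite limit. So there is an integer $R\ge1$ such that all these ticks and limits lie in $(-R,R)$. Every deadlock lies in $[-R,R-1]$.

From $\Sigma_R$ we can reach $\Sigma_{-R}$. Indeed, each $X_i$ has to cross the roots $R,R+1,\dots,\infty,\dots,-R-1$. With either clock, these are later than the crossed roots of the neighboring blocks, which lie in $(\tau,R)$, and earlier than their uncrossed roots, which lie in $(-R,\tau)$. So Proposition~\ref{prop-move} applies.

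Using this and Lemma~\ref{lem-round}, we pass through
\[\Sigma_0,\ \Sigma_1,\ \dots,\ \Sigma_R,\ \Sigma_{-R},\ \dots,\ \Sigma_{-1}\]
until we meet a deadlock. If there is none, one more application of Lemma~\ref{lem-round} makes all vertices red. If there is one, Lemmas~\ref{lem-deadlock} and~\ref{lem-cycle} produce a heavy triangle, since $3$ divides $2m$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}

We first turn a formula into arithmetic, following L. Stockmeyer and A. Meyer \cite{SM}. The way in which we then combine rounding conditions is close in spirit to the work of J. Lagarias \cite{La} on integer programs with two variables per inequality.

Let $\Phi$ have $s$ variables, and assume that no clause is empty or a tautology. Let $p_1,\dots,p_s$ be the first $s$ odd primes, and put $H=p_1\cdots p_s$. Impose the conditions $x\not\equiv r\pmod{p_j}$ for $2\le r<p_j$. An integer satisfying them encodes a truth assignment by its residues. Each clause fails on exactly one residue class of such integers modulo the product of the primes of its variables, and we exclude that class too. We obtain a system
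\begin{equation}\label{eq-system}
x\not\equiv r_i\pmod{\pi_i}\qquad(1\le i\le k),\qquad0\le r_i<\pi_i,
\end{equation}
in which $k$ and the moduli $\pi_i\geq 3$ are polynomially bounded, and each $\pi_i$ is an odd divisor of $H$. By the Chinese remainder theorem, $\Phi$ is satisfiable if and only if \eqref{eq-system} has a solution, and then it has one with $1\le x\le H$.

\begin{Lem}\label{lem-test}
Let $L_i$ be the clock
\[L_i(y)=r_i+\frac{\pi_iy-\frac14}{2\pi_i-1}=\frac{4\pi_iy+4r_i(2\pi_i-1)-1}{4(2\pi_i-1)}.\]
Its ticks have $2$-adic valuation $-2$ and are at distance more than $1/(8\pi_i)$ from $\frac12\Z$. For $x\in\Z$, it has a tick in $(x,x+\frac12)$ if and only if $x\not\equiv r_i\pmod{\pi_i}$.
\end{Lem}

\begin{proof}
The first claims hold because $(2\pi_i-1)L_i(y)\in\Z-\frac14$. In particular $\tau$ is not a tick. Put $h=(2\pi_i-1)(x-r_i)$. The inequalities $x<L_i(y)<x+\frac12$ say that $h+\frac14<\pi_iy<h+\pi_i-\frac14$. They have an integer solution $y$ if and only if $\pi_i$ does not divide $h$, that is, does not divide $x-r_i$.
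\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-C}]
Let $Q$ be the ring quiver of $L_1,\dots,L_k$, with some clocks repeated so that their number is divisible by $3$. All limits are $\infty$, and the deadlocks are the solutions of \eqref{eq-system}. The normalized clocks and the strength $N$ are polynomially bounded, so $Q$ has polynomially many arrows.

In $\Sigma_{H+1}$ each block is at a finite position $\{P_0,\dots,P_{p-1}\}$, and $p$ is easy to compute. Let $C$ be the block-diagonal matrix with rows $P_p$ and $-P_{p-1}$ in each block, where $P_p$ is put at the vertex of $e$ if $p$ is even and at the vertex of $f$ if $p$ is odd. These rows are $c$-vectors of $Q$, as one sees by mutating in that block alone.

For $x\geq0$ the moves in Lemma~\ref{lem-round} involve finite positions only, so they consist of green mutations that cross one root at a time. If $\Phi$ is unsatisfiable, they lead to $\Sigma_{H+1}$ and produce the matrix $C$.

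Now let $\Phi$ be satisfiable, and let $x\in[0,H]$ be the least non-negative deadlock. Let $\bw$ be the sequence of green mutations leading to $\Sigma_x$. Suppose that $C$ is a $C$-matrix of $Q$, and let $\theta$ be the sum of the corresponding $g$-vectors. In each block we have $\theta\cdot P_p=1$ and $\theta\cdot P_{p-1}=-1$. So $\theta\cdot P_j=1-2(p-j)<0$ for $j<p$. That is, $\theta$ is negative on every root crossed in $\Sigma_{H+1}$.

For an initial segment $\boldsymbol u$ of $\bw$, put $\theta^{\boldsymbol u}=(\theta\cdot c_i^{\boldsymbol u})_i$. If $l$ is the next vertex in $\bw$, then $c^{\boldsymbol u}_l$ is a root crossed in $\Sigma_{H+1}$, so $\theta^{\boldsymbol u}_l<0$. Since $l$ is green, the mutation rule for $c$-vectors shows that the next vector is obtained from $\theta^{\boldsymbol u}$ by the formula in Theorem~\ref{thm-cones}(2). By induction, $\theta^\bw$ lies in a $G$-cone of $Q^\bw$.

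The $2m$ roots in Lemma~\ref{lem-deadlock} are also crossed in $\Sigma_{H+1}$. Therefore $\theta^\bw$ is negative at all vertices of the oriented cycle found there. By Theorem~\ref{thm-cones}(3) and Lemma~\ref{lem-negative}, that cycle has a reddening sequence. This contradicts Lemma~\ref{lem-cycle}, Lemma~\ref{lem-heavy} and Theorem~\ref{thm-muller}.
\end{proof}

To apply Theorem~\ref{thm-ring} we need finite limits. We obtain them by bending the clocks $L_i$ slightly. One additional clock confines the deadlocks to a range where the bending has no effect.

\begin{proof}[Proof of Theorem~\ref{thm-reddening}]
Put $K=7H^2$, and let
\[M_0(y)=\frac34-\frac{2K}{2y+1}=\frac{6y+3-8K}{8y+4}.\]
This has determinant $64K$ and limit $\frac34$. Its ticks are finite and have $2$-adic valuation $-2$, so it is a clock with no tick in $\frac12\Z$. All ticks lie within $2K$ of $\frac34$. Hence, if one lies in $(x,x+\frac12)$ with $x\in\Z$, then $[x,x+\frac12]\subset[-R,R]$, where $R=2K+1$.

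We claim that $M_0$ has a tick in $(x,x+\frac12)$ for every integer $1\le x\le H$. The ticks to the right of the limit are $\frac34+d_j$, where $d_j=2K/(2j+1)$ and $j\ge0$. If the claim failed, there would be $j\ge1$ with $d_j<H$ and $d_{j-1}-d_j\ge\frac12$. However,
\[d_{j-1}-d_j=\frac{d_{j-1}d_j}{K}\le\frac{3d_j^2}{K}<\frac37 .\]

Next let $\pi=\max_i\pi_i$ and $\Lambda=9\pi R^2+\frac34$, and define
\[\psi(t)=\frac{\Lambda t}{\Lambda+t},\qquad M_i=\psi\circ L_i\quad(1\le i\le k).\]
Each $M_i$ is given by an integer matrix of positive determinant, and its limit is $\Lambda\in\Z+\frac34$. Modulo $2$-adic integers,
\[\Lambda+L_i(y)\equiv-\frac14-\frac1{4(2\pi_i-1)}=-\frac{\pi_i}{2(2\pi_i-1)},\]
which has valuation $-1$ because $\pi_i$ is odd. So $M_i(y)$ is finite and has valuation $-3$. In particular, $M_i$ is a clock with no tick in $\frac12\Z\cup\{\infty\}$.

On $[-R,R]$ the map $\psi^{-1}$ is finite and increasing, and
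\[|\psi^{-1}(t)-t|=\frac{t^2}{\Lambda-t}\le\frac{R^2}{\Lambda-R}<\frac1{8\pi}.\]
Let $x$ be an integer with $[x,x+\frac12]\subset[-R,R]$. By the distance bound in Lemma~\ref{lem-test}, the clock $M_i$ has a tick in $(x,x+\frac12)$ if and only if $L_i$ does.

Let $Q$ be the ring quiver of $M_0,M_1,\dots,M_k$, again with repetitions so that the number of clocks is divisible by $3$. All numbers involved have polynomially many digits, so $Q$ is computed in polynomial time. We have shown that every deadlock solves \eqref{eq-system}, and that every solution in $[1,H]$ is a deadlock. Thus $Q$ has a deadlock if and only if $\Phi$ is satisfiable, and Theorem~\ref{thm-ring} finishes the proof.
\end{proof}

Unsatisfiability is coNP-complete, so parts (1) and (2) of Theorem~\ref{thm-main} follow. Part (3) comes from part (1) and the following observation.

\begin{Cor}\label{cor-g}
Let $Q^+$ be obtained from $Q$ by adding a vertex $0$ and one arrow $0\to i$ for every vertex $i$ of $Q$. Then $e_0-e_1-\dots-e_n$ is a $g$-vector of $Q^+$ if and only if $Q$ has a reddening sequence. In particular, recognizing $g$-vectors is coNP-hard.
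\end{Cor}

\begin{proof}
If it is a $g$-vector, apply Theorem~\ref{thm-cones}(3) and Lemma~\ref{lem-negative}. Conversely, mutate $Q^+$ at $0$, which only negates $e_0$, and then follow a reddening sequence of $Q$. The vector $-e_0$ does not change, because $\omega(-e_0,\rho)\le0$ for every $\rho\ge0$ supported on $Q$. By Lemma~\ref{lem-negative}, the other $c$-vectors end as the vectors $-e_i$. One more mutation at $0$ gives the $c$-vectors $e_0$ and $-e_i-e_0$. In the dual basis, the vector belonging to vertex $0$ is $e_0-e_1-\dots-e_n$.
\end{proof}

\section{Proof of Theorem~\ref{thm-GN}}

Couple the blocks $\{1,3\}$ and $\{2,4\}$ with strength $2$, using the clocks $y$ and $(2y+1)/2$. The resulting quiver $S$ has the matrix
\[B=\begin{bmatrix}0&2&-2&2\\-2&0&6&-2\\2&-6&0&2\\-2&2&-2&0\end{bmatrix}.\]
It belongs to the family of period one quivers of A. Fordy and B. Marsh \cite{FM}, whose sign sequences were studied by T. Ishibashi and S. Kano \cite{IK}. Mutation at $1$, followed by the relabeling $i\mapsto i-1$ modulo $4$, returns $S$. Hence the two-sided sequence $\dots,3,4,1,2,3,4,1,\dots$ passes only through relabeled copies of $S$. We call this path the \emph{axis}.

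\begin{Lem}\label{lem-axis}
All weights of all quivers in $\Mut(S)$ are at least $2$, and the sequence $[1,2,3,4,1,\dots]$ is monotone.
\end{Lem}

\begin{proof}
Mutations of $S$ at $1$ and at $4$ follow the axis. The other two give
\[B^{[2]}=\begin{bmatrix}0&-2&10&2\\2&0&-6&2\\-10&6&0&-10\\-2&-2&10&0\end{bmatrix},\qquad
B^{[3]}=\begin{bmatrix}0&-10&2&2\\10&0&-6&10\\-2&6&0&-2\\-2&-10&2&0\end{bmatrix},\]
which are forks with points of return $2$ and $3$. By Lemma~\ref{lem-fork}, a mutation sequence without immediate repetitions meets only forks once it leaves the axis. This proves the first claim.

In a fork, every oriented triangle contains the point of return, and its heaviest side is opposite to that vertex. The oriented triangles $\{1,2,3\}$ and $\{4,2,3\}$ show that $S$ is not a fork. So a shortest mutation sequence from the initial seed to a seed on the axis stays on the axis.

It remains to see that the seeds on the axis are distinct, even up to relabeling. The quiver $S$ has no nontrivial automorphism, so a coincidence would make the axis periodic up to relabeling. But by Proposition~\ref{prop-move}, the sequence $[1,2,3,4,1,\dots]$ crosses the roots $P_0,P_1,P_2,\dots$ of the two blocks alternately. Its $c$-vectors are therefore unbounded.
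\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-GN}]
The sequence is balanced, and Lemma~\ref{lem-axis} gives the other two hypotheses. Mutation at $1$ followed by the relabeling transforms a frozen column by
\[(a_1,a_2,a_3,a_4)\longmapsto\bigl(a_2-2[-a_1]_+,\ a_3+2[a_1]_+,\ a_4-2[-a_1]_+,\ -a_1\bigr),\]
and the first entry always belongs to the vertex about to be mutated. The column $(1,1,-1,-1)$ is fixed by this map. The column $(-1,-1,-1,-1)$ lies in the region
\[a_1<0,\qquad a_2\le0,\qquad a_3\le0,\qquad a_1+a_4\le0 .\]
There the map is $(a_2+2a_1,\ a_3,\ a_4+2a_1,\ -a_1)$, so it sends the region to itself. Thus, at every step, the first entry is positive for one column and negative for the other.
\end{proof}

The first entry of the second column at least doubles at each step. So the proof of Lemma~\ref{lem-axis} also shows that the sequence is monotone when distance is measured with these two frozen columns in place of principal coefficients.

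\section{Examples}

\begin{Exa}
We illustrate Proposition~\ref{prop-move}. Couple $X=\{1,2\}$ and $Y=\{3,4\}$ with any strength $N$, using the clocks $y$ and $(2y+1)/(4y+10)$. Then
\[B=\begin{bmatrix}0&-2&N&N\\2&0&-11N&5N\\-N&11N&0&-2\\-N&-5N&2&0\end{bmatrix}.\]
Crossing the roots in chronological order gives the following reddening sequence.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
Block&Times crossed&Mutations\\\hline
$X$&$0$&$1$\\
$Y$&$1/10,\dots,1/2,\dots,9/10$&$4,3,4,3,4,3$\\
$X$&$1$&$2$\\
$Y$&$7/6$&$3$\\
$X$&$2$&$1$\\
$Y$&$5/2$&$4$\\
$X$&$3,\dots,\infty,\dots,-2$&$1,2,1,2,1,2$\\
$Y$&$-3/2$&$3$\\
$X$&$-1$&$2$\\
$Y$&$-1/6$&$4$\\\hline
\end{tabular}
\end{center}
The two long moves are detours from Lemma~\ref{lem-jump}. During the first of them the $c$-vector of vertex $2$ does change. It takes the values
\[(2,1,0,0),\quad(2,1,0,7N),\quad(2,1,5N,7N),\quad(2,1,3N,4N),\quad(2,1,0,0).\]
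\end{Exa}

\begin{Exa}
We illustrate a deadlock. The condition $x\not\equiv0\pmod3$ gives the clock $L(y)=(12y-1)/20$, with ticks $-\frac1{20},\frac{11}{20},\frac{23}{20},\dots$. Take the ring quiver of three copies of $L$, which has twelve vertices. There is no tick in $(0,\frac12)$, so $\Sigma_1$ can be reached. The tick $\frac{23}{20}$ makes $1$ a deadlock. In $\Sigma_1$ the six green vertices span an oriented hexagon, with weights alternating between
\[N\,(1,1)\wedge(23,20)=3N\qquad\text{and}\qquad N\,(23,20)\wedge(3,2)=14N .\]
Mutating at every second vertex of the hexagon gives a heavy triangle with all weights $42N^2$. By the argument used for Theorem~\ref{thm-C}, the block-diagonal matrix of $\Sigma_2$ is not a $C$-matrix, although each of its rows is a $c$-vector.
\end{Exa}

\end{document}
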